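# Sign Restrictions and Supply-demand Decompositions without Linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Economic theory signs the slopes of supply and demand curves but does not say that the curves are straight. I characterise what the sign restrictions identify when the curves have arbitrary shapes and the two shocks are independent. For every joint density of prices and quantities, the observationally equivalent models correspond one-to-one to the functions that assign a pass-through rate in $[0,1]$ to each price-quantity pair. The restrictions can therefore never be rejected and say nothing about pass-through, but pass-through is all that they leave undetermined. Impact responses, average slopes and variance shares are monotone in pass-through, so two models deliver their sharp bounds. For Gaussian data these bounds coincide with those from the linear structural vector autoregression. The bounds on historical decompositions do not.

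## 1 Introduction

The appropriate response to a rise in prices depends on whether supply has contracted or demand has expanded. The oldest way to separate the two uses only that supply curves slope up, demand curves slope down and the shocks that move them are unrelated.

In a linear model, the consequences of these assumptions are well understood. Leamer (1981) bounds the slopes by the direct and reverse regressions. In a structural vector autoregression (SVAR), the admissible models form an interval of rotation angles (Baumeister and Hamilton 2015). Read (2026) derives the implied identified sets for historical decompositions and shows that they are wide for US inflation. The case for the sign restrictions, however, is that theory delivers them, and theory does not deliver linearity. The curvature of aggregate supply is itself at issue in explanations of post-pandemic inflation (Benigno and Eggertsson 2023).

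This paper determines what the restrictions identify without any functional form. It makes two main contributions. First, I describe the whole identified set, for an arbitrary density of prices and quantities. Choose any function $\lambda(p,q)\in[0,1]$. There is exactly one model with independent shocks that reproduces the density and passes through a fraction $\lambda(p,q)$ of a small cost increase at $(p,q)$. This model solves a concave programme, and it is Lipschitz in the density, in Hellinger distance, with a universal constant. Second, I show that the identified set is ordered: raising pass-through anywhere makes prices more supply-driven. Sharp bounds on the usual impact summaries are thus attained at $\lambda\equiv0$ and $\lambda\equiv1$.

These results show which linear conclusions rest on the signs alone. With Gaussian innovations, Leamer's bounds and the SVAR bounds on variance shares remain sharp over all nonlinear models. The SVAR bounds on historical decompositions are too narrow. Without Gaussianity, the restrictions leave the supply share of price variance completely undetermined only when price and quantity innovations are independent.

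The analysis builds on work on nonlinear simultaneous equations. Manski (1997) obtains bounds from monotonicity without independence. Matzkin (2008) and Berry and Haile (2018) obtain point identification using excluded shifters. Duffy and Mavroeidis (2026) obtain identification up to a rotation when lags enter the structural equations additively. The results here use one distribution and no shifters. Independence alone has almost no content in a nonlinear model (Hyvärinen and Pajunen 1999; Kolesár and Plagborg-Møller 2025), and the latter authors leave sign restrictions aside.

The closest mathematical antecedent is Abrams and Kenyon (2017). They construct rectangle tilings with prescribed areas by concave maximisation, recovering a result of Wimer, Koren and Cederbaum (1988). They also obtain a continuum limit that corresponds here to $\lambda\equiv1/2$ and a uniform density on certain piecewise smooth domains. I use their discrete construction. The duality behind uniqueness is in the spirit of the entropy splitting of Csiszár et al. (1990), and the comparison argument uses functions that are affine on the segments of a tiling, as in Kenyon and Sheffield (2004). To my knowledge, the classification for general densities, the stability bound and the ordering are new.

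**Outline.** Section 2 sets out the model, Section 3 characterises the identified set and Section 4 turns to decompositions. The appendices contain all proofs.

**Notation.** Subscripts $p$ and $q$ on $s$ and $d$ denote partial derivatives. $|B|$ is the Lebesgue measure of a set $B$, and $\Phi$ is the standard normal distribution function.

## 2 Model and Decompositions

### 2.1 Structural equations and pass-through

Let $\mathbf y_t=\mathbf B\mathbf x_t+\mathbf u_t$ be a reduced-form VAR in prices and quantities, where $\mathbf x_t$ contains lags and a constant. The innovations are i.i.d. with density $f$. I drop the time subscript and write $\mathbf u=(p,q)$. Nothing is assumed about the smoothness or support of $f$. Since the results concern a single density, they also apply to each conditional density of a general nonlinear process.

Let $\mathcal S$ be the set of functions $s:\mathbb R^2\to[0,1]$ that are nondecreasing in $p$ and nonincreasing in $q$. Let $\mathcal D$ be the set of functions $d:\mathbb R^2\to[0,1]$ that are nondecreasing in both. The structural equations are

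$$s(p,q)=\varepsilon_s,\qquad d(p,q)=\varepsilon_d .$$

Level sets of $s$ are supply curves and level sets of $d$ are demand curves. A high $\varepsilon_s$ is an adverse supply shock.

**Definition.** A pair $(s,d)\in\mathcal S\times\mathcal D$ is a *system for $f$* if $s(\mathbf u)$ and $d(\mathbf u)$ are independent and uniform on $[0,1]$. The identified set $IS(f)$ is the set of systems, where two systems that agree with probability one are treated as equal.

Uniformity is a normalisation, since continuous shocks can be replaced by their ranks. Independence is stronger than the zero correlation usually imposed in an SVAR. For a linear Gaussian SVAR the two are equivalent.

Monotone functions are differentiable almost everywhere (a.e.). Lemma A.1 shows that every system satisfies

$$J(s,d)\equiv s_pd_q+|s_q|d_p=f\quad\text{a.e.}$$

and that the equilibrium $\mathbf u=(P(\varepsilon_s,\varepsilon_d),Q(\varepsilon_s,\varepsilon_d))$ is almost surely unique. A small per-unit tax on sellers raises the equilibrium price at the rate

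$$\lambda=\frac{s_pd_q}{s_pd_q+|s_q|d_p}\in[0,1].$$

This is the *pass-through* of the system, the usual measure of incidence (Weyl and Fabinger 2013). It is also a marginal decomposition: $\lambda$ is the share attributed to supply of a small price change that leaves quantity unchanged.

### 2.2 Historical decomposition

When discussing decompositions, I assume that $\mathbf u$ has mean zero and finite variance. Following the conditional-expectation definition in Read (2026), the contribution of supply to the one-step-ahead price forecast error is

$$H=\mathbb E(p\mid\varepsilon_s)=m(\varepsilon_s),\qquad m(a)=\int_0^1P(a,b)\,db .$$

The function $m$ is nondecreasing, and I take its right-continuous version. The supply share of the forecast error variance is $V=\operatorname{Var}(H)/\operatorname{Var}(p)$. The demand contribution is defined in the same way. The two need not sum to $p$, because the shocks may interact. Multi-step decompositions follow by applying the reduced-form impulse responses to $\mathbb E(\mathbf u\mid\varepsilon_s)$.

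## 3 Identification of Supply and Demand

### 3.1 Sign restrictions and identified sets

**Theorem 1.** *Let $f$ be any density on $\mathbb R^2$.*

*(a) For every measurable $\lambda:\mathbb R^2\to[0,1]$, there is a system for $f$ with pass-through $\lambda$.*

*(b) Let $(s,d)$ be a system for $f$ with pass-through $\lambda$, and $(\tilde s,\tilde d)$ a system for $\tilde f$ with pass-through $\tilde\lambda$. Then, for $\mathbf u\sim f$,*

$$\mathbb E|s(\mathbf u)-\tilde s(\mathbf u)|\le2\delta,\qquad \mathbb E|d(\mathbf u)-\tilde d(\mathbf u)|\le2\delta,$$

*where*

$$\delta^2=\int\Big(\sqrt{\lambda f}-\sqrt{\tilde\lambda\tilde f}\Big)^2+\int\Big(\sqrt{(1-\lambda)f}-\sqrt{(1-\tilde\lambda)\tilde f}\Big)^2 .$$

*In particular, the system $(s_\lambda,d_\lambda)$ in (a) is unique. Up to events of probability zero, $\lambda\mapsto(s_\lambda,d_\lambda)$ is a bijection from pass-through functions onto $IS(f)$.*

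Part (a) says that the sign restrictions and independence have no testable implications. It also says that no feature of the distribution, including non-Gaussianity, restricts pass-through. Part (b) says that pass-through point-identifies both families of curves and the realised shocks. When $\tilde\lambda=\lambda$, $\delta$ is the Hellinger distance between $f$ and $\tilde f$, so plug-in estimates of the shocks converge at least as fast as the density estimate.

The model with a given pass-through solves a concave programme:

$$d_\lambda\ \text{ maximises }\ \mathbb E\big[\lambda\log d_q+(1-\lambda)\log d_p\big]\ \text{ over }\mathcal D. \tag{1}$$

Appendix B makes this precise and gives a convergent finite-dimensional version.

When $f$ is Gaussian, a linear SVAR is a system with constant pass-through. Let $\theta$ be its rotation angle and $\sigma_{ij}$ the entries of the Cholesky factor of $\operatorname{Var}(\mathbf u)$, as in Read (2026). Then

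$$\lambda=\cos^2\theta-(\sigma_{21}/\sigma_{22})\sin\theta\cos\theta,$$

which equals zero and one at the two ends of the identified set for $\theta$. By continuity and uniqueness, *the linear SVARs are exactly the systems with constant pass-through*.

### 3.2 Ordering the identified set

**Theorem 2.** *Suppose $\lambda\ge\tilde\lambda$. Let $\chi$ be nondecreasing and square integrable on $(0,1)$, and let $\mathbb E\,g(\mathbf u)^2<\infty$.*

*(a) If $g$ is nondecreasing in $p$ and $q$, then*

$$\mathbb E[g(\mathbf u)\chi(s_\lambda(\mathbf u))]\ge\mathbb E[g(\mathbf u)\chi(s_{\tilde\lambda}(\mathbf u))].$$

*(b) If $g$ is nondecreasing in $p$ and nonincreasing in $q$, then*

$$\mathbb E[g(\mathbf u)\chi(d_\lambda(\mathbf u))]\le\mathbb E[g(\mathbf u)\chi(d_{\tilde\lambda}(\mathbf u))].$$

A local change in pass-through can move the curves everywhere. Theorem 2 signs the overall effect: prices become more dependent on the supply shock and less dependent on the demand shock. Taking $g$ and $\chi$ to be indicators shows that this holds at every pair of quantiles.

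### 3.3 Beyond scalar shocks

Each side of the market may be hit by many disturbances, which can change the shape of its curve as well as its position. This does not enlarge the set of admissible quantile curves.

**Proposition 1.** *Let $\xi$ and $\eta$ be independent random elements of standard Borel spaces. Suppose that $\mathbf u$ has density $f$ and solves*

$$q=Q^s(p,\xi)=Q^d(p,\eta),$$

*where $Q^s$ and $Q^d$ are measurable, $Q^s$ is nondecreasing in $p$ and $Q^d$ is nonincreasing in $p$. For fixed $(p,q)$, define*

$$s(p,q)=\mathbb P(Q^s(p,\xi)\ge q),\qquad d(p,q)=\mathbb P(Q^d(p,\eta)\le q).$$

*Then $(s,d)$ is a system for $f$. If the price has finite variance, then $\operatorname{Var}\mathbb E(p\mid\xi)\le\operatorname{Var}\mathbb E(p\mid s(\mathbf u))$, and likewise for $\eta$ and $d$.*

The upper bounds on variance shares below thus hold with any number of contemporaneous supply and demand disturbances. Hoderlein and Stoye (2015) give a related reduction to scalar heterogeneity in consumer demand.

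## 4 Supply-demand Decompositions

### 4.1 When are the sign restrictions informative?

Scale the supply shock to be standard normal and define its impact responses by

$$r_p=\mathbb E[p\,\Phi^{-1}(\varepsilon_s)],\qquad r_q=\mathbb E[q\,\Phi^{-1}(\varepsilon_s)].$$

The ratio $\omega^d=r_p/r_q\in[-\infty,0]$ is the average demand slope that would be estimated by using the shock as an instrument.

**Corollary 1.** *The objects $V$, $r_p$, $r_q$, $-\omega^d$ and $\mathbb E(H\mid p>c)$, for any $c$ with $\mathbb P(p>c)>0$, are nondecreasing in $\lambda$. The identified set for each is the interval between its values at $\lambda\equiv0$ and $\lambda\equiv1$. Every point of that interval is attained by a constant $\lambda$.*

Symmetric statements hold for the demand shock. If outside evidence places $\lambda$ between two functions, the sharp bounds are attained at those functions.

For Gaussian innovations with correlation $\rho$, the constant-$\lambda$ systems are linear, so all these sets equal their SVAR counterparts. In particular, the identified set for $V$ is $[\rho^2,1]$ if $\rho<0$ and $[0,1-\rho^2]$ if $\rho\ge0$. The identified set for $\omega^d$ is Leamer's.

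With merely uncorrelated shocks, Read (2026) shows that the linear model always admits an extreme decomposition, in which one shock explains the entire price forecast error. Under independence, the next result says exactly when this happens. Call $q$ *stochastically increasing* (*decreasing*) in $p$ if the conditional distribution function $F(q\mid p)$ is nonincreasing (nondecreasing) in $p$, outside a set of prices of probability zero.

**Corollary 2.** *The identified set for $V$ contains one if and only if $q$ is stochastically decreasing in $p$. It contains zero if and only if $q$ is stochastically increasing in $p$. It equals $[0,1]$ if and only if $p$ and $q$ are independent.*

Any dependence between the innovations is therefore informative, even when $\rho=0$.

### 4.2 Realised forecast errors

A historical decomposition conditions on the realisations of both innovations. Here the constant-$\lambda$ systems no longer suffice. Write $H(\mathbf u)=m(s(\mathbf u))$.

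**Corollary 3.**

*(a) If $\mathbb P(\mathbf u\in B)>0$, the identified set for $\mathbb E(H\mid\mathbf u\in B)$ is a compact interval. Its end points are the infimum and supremum over step functions $\lambda$.*

*In (b) and (c), let $f$ be Gaussian with unit variances and correlation $\rho$.*

*(b) Every linear SVAR has $H(\mathbf 0)=0$. There are two systems, with $H$ continuous at $\mathbf 0$, for which*

$$H(\mathbf 0)=\pm\sqrt{\frac{1-\rho}{\pi}}\quad\text{if }\rho\ge0,\qquad H(\mathbf 0)=\pm\sqrt{\frac{1-\rho^2}{2\pi}}\quad\text{if }\rho<0 .$$

*(c) Fix $(p,q)$. As $\rho\to-1$, the infimum and supremum of $H(p,q)$ over all systems converge to $\min\{p,-q\}$ and $\max\{p,-q\}$.*

Part (c) is the limit that Read (2026) obtains in the linear model. His condition for a sharp decomposition, a strong correlation together with a forecast error that conforms to it, thus survives without linearity.

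Part (b) shows that, away from this limit, linearity does identifying work. Read reports a posterior mean of $\rho=0.23$ for the US. With Gaussian innovations and this correlation, a quarter with no forecast error at all is consistent with a supply contribution of about half a standard deviation of the price innovation, in either direction.

## 5 Conclusion

Sign restrictions and independence determine a supply-demand model up to its pass-through function, and place no restriction on that function. Choosing one admissible decomposition is the same as making an assumption about incidence. Because the standard impact summaries are monotone in pass-through, evidence on incidence translates directly into sharp bounds.

The analysis has two limits. It concerns two variables, and the proofs use planarity. In addition, the bounds on realised and multi-step decompositions are characterised only as optimisation problems over $\lambda$, for which I do not have closed forms.

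## Appendix A: Monotone Maps

I use two published facts.

- A coordinatewise monotone function on $\mathbb R^2$ is differentiable a.e. (Chabrillac and Crouzeix 1987). It is therefore measurable.
- If $T:\mathbb R^2\to\mathbb R^2$ is differentiable at every point of a measurable set $E$, then $T(E)$ is measurable and $|T(E)|\le\int_E|\det DT|$, with equality if $T$ is injective on $E$ (Federer 1969, Theorems 3.1.8 and 3.2.3).

I also use two elementary observations.

*Selection.* Any sequence $s_N$ in $\mathcal S$ has a subsequence and a limit $s\in\mathcal S$ such that $s_N(\mathbf u_N)\to s(\mathbf u)$ whenever $\mathbf u_N\to\mathbf u$ and $s$ is continuous at $\mathbf u$. To see this, diagonalise over rational points, let $s$ be the limit superior and sandwich by monotonicity. The same holds in $\mathcal D$.

*Reflection.* Replacing $q$ by $-q$ exchanges $\mathcal S$ with $\mathcal D$, supply with demand, and $\lambda$ with $1-\lambda$.

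**Lemma A.1.** *Let $T=(s,d)\in\mathcal S\times\mathcal D$ and $J=J(s,d)=\det DT$. Let $R$ be the set where $T$ is differentiable and $J>0$.*

*(i) Let $\mathbf u\in R$ and $\mathbf u'\ne\mathbf u$. If $d(\mathbf u')=d(\mathbf u)$, then $(p'-p)(q'-q)\le0$. If $s(\mathbf u')=s(\mathbf u)$, then $(p'-p)(q'-q)\ge0$. Moreover, $T(\mathbf u')\ne T(\mathbf u)$.*

*(ii) $\int_{T^{-1}(B)}J\le|B|$ for every Borel set $B\subseteq[0,1]^2$. In particular, $\int J\le1$.*

*(iii) The following are equivalent: $T$ is a system for $f$; $J\ge f$ a.e.; $J=f$ a.e.*

*Proof.* (i) Put $\mathbf v=\mathbf u'-\mathbf u$. Suppose $d(\mathbf u')=d(\mathbf u)$ and $v_1v_2\ge0$. Then $d$ is monotone, and hence constant, on the segment from $\mathbf u$ to $\mathbf u'$, so $\nabla d(\mathbf u)\cdot\mathbf v=0$. If $v_1v_2>0$, this forces $\nabla d(\mathbf u)=0$, contradicting $J>0$. The argument for $s$ is symmetric. If $T(\mathbf u')=T(\mathbf u)$, it follows that $v_1v_2=0$ and $DT(\mathbf u)\mathbf v=0$, again contradicting $J>0$.

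(ii) By (i), $T$ is injective on $R$. The integral therefore equals $|T(R\cap T^{-1}(B))|\le|B|$.

(iii) If $J\ge f$, then $\int J\le1$ forces $J=f$. If $J=f$, then (ii) gives $\mathbb P(T(\mathbf u)\in B)\le|B|$ for all $B$, so $T(\mathbf u)$ is uniform. If $T(\mathbf u)$ is uniform, then every measurable set $E$ of points of differentiability satisfies

$$\int_Ef\le\mathbb P(T(\mathbf u)\in T(E))=|T(E)|\le\int_EJ,$$

so $J\ge f$ a.e. ∎

**Remarks.** For a system, $\mathbf u\in R$ almost surely. The equilibrium map $(P,Q)=T^{-1}$ is therefore defined on $T(R)$, which has full measure in the unit square. By (i), each set $R\cap\{d=b\}$ is linearly ordered by "higher $p$ and lower $q$", and every function in $\mathcal S$ is nondecreasing in this order. Hence $P(a,b)$ is nondecreasing and $Q(a,b)$ is nonincreasing in $a$. Symmetrically, both are nondecreasing in $b$.

Functions that agree a.e. on $\{f>0\}$ have the same derivatives a.e. on that set. Pass-through is thus well defined on $IS(f)$.

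## Appendix B: Proof of Theorem 1

### B.1 A finite problem

A smooth increasing change of each coordinate preserves systems and pass-through. In Sections B.1 and B.2 and in Appendix C, I therefore take $f$ to live on $(0,1)^2$.

Divide the square into $N^2$ equal cells. Direct the grid edges east (increasing $p$) and north (increasing $q$). Call $(0,0)$ the *source* and $(1,1)$ the *sink*. The *faces* are the cells and two outer faces: $\mathrm{NW}$, which borders the west and north sides, and $\mathrm{SE}$, which borders the other two. An edge $e$ has a tail $v$, a head $w$, a left face $\ell$ and a right face $r$.

Let $c$ be a cell with south-west corner $v$. Give mass $\int_c\lambda f$ to the north edge leaving $v$ and mass $\int_c(1-\lambda)f$ to the east edge leaving $v$. The remaining edges get zero. Multiply these masses by $1-1/N$ and spread a further mass $1/N$ equally over all edges. The resulting masses $\mu_e$ are positive and sum to one.

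Following Abrams and Kenyon (2017), maximise

$$\sum_e\mu_e\log(D_w-D_v)$$

over vertex functions $D$ that increase strictly along edges, equal zero at the source and equal one at the sink. The objective has a negative definite Hessian and tends to $-\infty$ at the boundary of this bounded polytope. There is thus a unique maximiser, and it is smooth in the masses by the implicit function theorem.

The first-order conditions say that $\mu_e/(D_w-D_v)$ is a flow from source to sink. Its value is $\sum_e\mu_e=1$. By planarity, this flow is the increment of a function $S$ on faces, with $S_{\mathrm{NW}}=0$ and $S_{\mathrm{SE}}=1$. Therefore

$$(S_r-S_\ell)(D_w-D_v)=\mu_e\quad\text{for every edge }e. \tag{B1}$$

On a cell $c$ with south-west corner $v$, set $s_N=S_c$ and $d_N=D_v$. Then $s_N\in\mathcal S$ and $d_N\in\mathcal D$.

### B.2 Existence

Select a subsequence along which $s_N\to s$ and $d_N\to d$. Let $k_N$ be the function equal on each cell to the average of $\lambda f$ over that cell. Away from the boundary cells, (B1) for north edges gives $A_NB_N\ge(1-1/N)k_N$, where

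$$A_N=N[s_N(p,q)-s_N(p-1/N,q)],\qquad B_N=N[d_N(p,q+1/N)-d_N(p,q)].$$

Both factors are nonnegative, so for every $x>0$,

$$xA_N+x^{-1}B_N\ge2\sqrt{(1-1/N)k_N}.$$

Multiply by a smooth, compactly supported $\zeta\ge0$, integrate, and move the difference quotients onto $\zeta$. Since $k_N\to\lambda f$ in $L^1$, the limit is

$$-x\int s\,\frac{\partial\zeta}{\partial p}-x^{-1}\int d\,\frac{\partial\zeta}{\partial q}\ \ge\ 2\int\zeta\sqrt{\lambda f}.$$

Take a Lebesgue point of $\sqrt{\lambda f}$ at which $s$ and $d$ are differentiable, and let $\zeta$ be a mollifier shrinking to that point. This gives $xs_p+x^{-1}d_q\ge2\sqrt{\lambda f}$ there for all $x>0$. Minimising over $x$ yields

$$s_pd_q\ge\lambda f\quad\text{a.e.}$$

The east edges give $|s_q|d_p\ge(1-\lambda)f$ in the same way. Hence $J(s,d)\ge f$. By Lemma A.1(iii), $(s,d)$ is a system and both inequalities are equalities a.e. This proves (a).

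### B.3 Stability and uniqueness

Define

$$
\begin{aligned}
(g_1,g_2)&=(s_pd_q,\ |s_q|d_p), & (\tilde g_1,\tilde g_2)&=(\tilde s_p\tilde d_q,\ |\tilde s_q|\tilde d_p),\\
(\alpha_1,\alpha_2)&=(\tilde s_pd_q,\ |\tilde s_q|d_p), & (\beta_1,\beta_2)&=(s_p\tilde d_q,\ |s_q|\tilde d_p).
\end{aligned}
$$

By Lemma A.1(iii), $(g_1,g_2)=(\lambda f,(1-\lambda)f)$ a.e., and similarly for $\tilde g$. Also $\alpha_i\beta_i=g_i\tilde g_i$.

Lemma A.1(ii), applied to the mixed pairs $(\tilde s,d)$ and $(s,\tilde d)$, gives $\sum_i\int\alpha_i\le1$ and $\sum_i\int\beta_i\le1$. Therefore

$$\sum_i\int\big(\sqrt{\alpha_i}-\sqrt{\beta_i}\big)^2\le2-2\sum_i\int\sqrt{g_i\tilde g_i}=\delta^2 .$$

Apply the Cauchy–Schwarz inequality to each term of the identity

$$g_i-\alpha_i=\sqrt{g_i}\big(\sqrt{g_i}-\sqrt{\tilde g_i}\big)+\sqrt{\alpha_i}\big(\sqrt{\beta_i}-\sqrt{\alpha_i}\big).$$

This gives $\int|f-J(\tilde s,d)|\le2\delta$. By Lemma A.1(ii) again, for every Borel set $B\subseteq[0,1]^2$,

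$$\mathbb P\big((\tilde s(\mathbf u),d(\mathbf u))\in B\big)\le|B|+2\delta. \tag{B2}$$

Fix $a\in(0,1)$ and put $G(b)=\mathbb P(\tilde s\le a\mid d=b)$. Given $d=b$, the events $\{s\le a\}$ and $\{\tilde s\le a\}$ are nested, because both are initial segments of the linearly ordered set $R\cap\{d=b\}$. Their conditional probabilities are $a$ and $G(b)$. Their symmetric difference thus has unconditional probability $\int_0^1|G(b)-a|\,db$.

This integral equals $\mathbb P((\tilde s,d)\in B)-|B|$ for

$$B=\big([0,a]\times\{G>a\}\big)\cup\big((a,1]\times\{G\le a\}\big),$$

so it is at most $2\delta$ by (B2). Integrating over $a$ gives $\mathbb E|s-\tilde s|\le2\delta$. Reflection gives the bound for $d$. Uniqueness is the case $\delta=0$. ∎

**Remarks.** By uniqueness, the whole sequence $(s_N,d_N)$ converges in probability to $(s_\lambda,d_\lambda)$.

The precise form of (1) is the following. Let $(s,d)=(s_\lambda,d_\lambda)$ and $\tilde d\in\mathcal D$, and omit terms with zero weight. Since $\log x\le x-1$, Lemma A.1(ii) gives

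$$\mathbb E\Big[\lambda\log\frac{\tilde d_q}{d_q}+(1-\lambda)\log\frac{\tilde d_p}{d_p}\Big]\le\int J(s,\tilde d)-1\le0 .$$

## Appendix C: Proof of Theorem 2

By reflection, it suffices to prove (a). By truncation and mollification, I may assume that $g$ is bounded and that $\chi$ is smooth on $[0,1]$. Extend $g$ monotonically to the closed square.

Fix $N$ and solve the finite problem for $\tilde\lambda+\tau(\lambda-\tilde\lambda)$, with $\tau\in[0,1]$. Dots denote derivatives in $\tau$. In each cell $c$, mass moves from the east edge to the north edge leaving the south-west corner, at the rate

$$\kappa_c=(1-1/N)\int_c(\lambda-\tilde\lambda)f\ge0 .$$

For a vertex $v$ incident to a face $\varphi$, let $\kappa_{v\varphi}=\kappa_\varphi$ if $\varphi$ is the cell with south-west corner $v$, and $\kappa_{v\varphi}=0$ otherwise. For each edge,

$$\dot\mu_e=\kappa_{vr}-\kappa_{v\ell},\qquad\kappa_{wr}=\kappa_{w\ell}=0. \tag{C1}$$

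**Step 1: segments.** Put $I_e=[S_\ell,S_r]$. At a vertex $v$ other than the source and sink, the intervals of the incoming edges partition an interval $I_v$, and so do those of the outgoing edges. The end points of $I_v$ are the values of $S$ on the faces to the north-west and south-east of $v$. Set $I_v=[0,1]$ at the source and sink.

For a cell $\varphi$, let $I_\varphi$ be the interval between the values of $D$ at its south-west and north-east corners. Set $I_\varphi=[0,1]$ for the outer faces.

Associate the horizontal segment $I_v\times\{D_v\}$ with each vertex and the vertical segment $\{S_\varphi\}\times I_\varphi$ with each face. The source, sink and outer faces give the four sides of the unit square. Each end point of any other segment lies in the relative interior of the segment of an incident vertex or face:

- A vertex segment ends on the segments of the faces to its north-west and south-east. For these incidences, $\kappa_{v\varphi}=0$.
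- A cell segment ends on the segments of its south-west and north-east corners.

**Step 2: affine functions on the segments.** I claim that there are functions $\psi_v(a)=\alpha_v+\dot D_va$ on $I_v$ and $\psi_\varphi(b)=\beta_\varphi-\dot S_\varphi b$ on $I_\varphi$ such that

$$\psi_\varphi(D_v)-\psi_v(S_\varphi)=\kappa_{v\varphi}\quad\text{for every incident pair.} \tag{C2}$$

Equation (C2) prescribes

$$\beta_\varphi-\alpha_v=\frac{d}{d\tau}(S_\varphi D_v)+\kappa_{v\varphi}$$

on each edge of the vertex-face incidence graph. This graph is connected and planar. Its bounded faces are the quadrilaterals $(v,r,w,\ell)$, one for each grid edge $e$. A solution exists if the alternating sum of the prescribed values around each quadrilateral vanishes. By (B1) and (C1), that sum is $-\dot\mu_e+\kappa_{vr}-\kappa_{v\ell}=0$.

The functions on the four sides have zero slope and agree at the corners. Normalise them to zero.

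**Step 3: every $\psi$ is nonnegative.** Suppose that the minimum over all segments is $M<0$. Among the pairs of a segment and a point $(a,b)$ on it that attain $M$, choose one with the largest $a+b$.

The point is not in the relative interior of its segment. If it were, the affine function would be constant, and moving up or right would increase $a+b$. The segment is not a side of the square, since $M<0$. By Step 1, the point therefore lies in the relative interior of an incident segment.

By (C2), the value on that second segment is $M$ if we started on a vertex segment. It is $M-\kappa_{v\varphi}\le M$ if we started on a cell segment. So $M$ is attained at the same point in the relative interior of a segment, which has just been ruled out.

**Step 4: monotonicity in the finite problem.** Define

$$W_N(\tau)=\sum_eg(v)\,(D_w-D_v)\int_{I_e}\chi .$$

For $\varphi\in\{\ell,r\}$, (C2) gives $(\psi_w-\psi_v)(S_\varphi)=\kappa_{v\varphi}-\dot S_\varphi(D_w-D_v)$. Since $\dot D_w-\dot D_v=(\psi_w-\psi_v)'$, integration by parts yields

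$$\frac{d}{d\tau}\Big[(D_w-D_v)\int_{I_e}\chi\Big]=\chi(S_r)\kappa_{vr}-\chi(S_\ell)\kappa_{v\ell}-\int_{I_e}\chi'\,(\psi_w-\psi_v).$$

Multiply by $g(v)$ and sum over edges. The $\kappa$ terms cancel between the two edges leaving each south-west corner. Incoming and outgoing intervals partition the same $I_v$, and $\psi$ vanishes at the source and sink, so

$$\sum_eg(v)\int_{I_e}\chi'\psi_v=\sum_eg(w)\int_{I_e}\chi'\psi_w .$$

Consequently,

$$\dot W_N=\sum_e\big(g(w)-g(v)\big)\int_{I_e}\chi'\psi_w\ \ge\ 0 .$$

**Step 5: the limit.** By (B1), $W_N=\sum_e\mu_e\,g(v)\,\bar\chi_e$, where $\bar\chi_e$ is the average of $\chi$ over $I_e$. Choose a subsequence along which the solutions at both $\tau=0$ and $\tau=1$ converge, as in Section B.2. Consider $\tau=1$.

Let $\mathbf u$ be a point of continuity of $g$ and $s_\lambda$. Let $e$ be either edge leaving the south-west corner $v$ of the cell containing $\mathbf u$. For large $N$, both end points of $I_e$ are values of $s_N$ within distance $2/N$ of $\mathbf u$. Hence $g(v)\bar\chi_e\to g(\mathbf u)\chi(s_\lambda(\mathbf u))$.

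The masses of these two edges sum to $\int_cf$, up to errors that total $O(1/N)$ over all edges. Dominated convergence gives $W_N(1)\to\mathbb E[g\,\chi(s_\lambda)]$. In the same way, $W_N(0)\to\mathbb E[g\,\chi(s_{\tilde\lambda})]$. Since $W_N(1)\ge W_N(0)$, the result follows. ∎

## Appendix D: Additional Proofs

### D.1 Proof of Proposition 1

Clearly $s\in\mathcal S$ and $d\in\mathcal D$. Call a set a *chain* if it is linearly ordered coordinatewise. I first establish the following claim.

*If $Z$ is independent of $\eta$ and, given $Z$, $\mathbf u$ lies almost surely in a chain $L_Z$, then $d(\mathbf u)$ is uniform and independent of $Z$.*

Let $\mathbf z=(z_1,z_2)\in L_Z$. If $\mathbf u\le\mathbf z$, then $Q^d(z_1,\eta)\le z_2$. If $\mathbf u\ge\mathbf z$, then $Q^d(z_1,\eta)\ge z_2$. Hence

$$\mathbb P(Q^d(z_1,\eta)<z_2)\le\mathbb P(\mathbf u\le\mathbf z,\ \mathbf u\ne\mathbf z\mid Z)\le\mathbb P(\mathbf u\le\mathbf z\mid Z)\le d(\mathbf z).$$

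The two outer terms are equal unless $\mathbb P(Q^d(z_1,\eta)=z_2)>0$. For each $z_1$ this happens for countably many $z_2$, so such points form a null set, which $\mathbf u$ avoids almost surely. The conditional law of $\mathbf u$ along $L_Z$ is thus atomless, and $d(\mathbf u)$ is its distribution function evaluated at $\mathbf u$. This proves the claim.

Taking $Z=\xi$ shows that $d(\mathbf u)$ is uniform and independent of $\xi$. By reflection, $s(\mathbf u)$ is uniform and independent of $\eta$.

A level set of $s$ that is not a chain contains an open rectangle, which can happen for only countably many levels. The claim therefore applies with $Z=s(\mathbf u)$, so $(s,d)$ is a system.

Finally, centre $p$ and let $M=\mathbb E(p\mid\xi)$, with quantile function $F_M^{-1}$. Given $d(\mathbf u)=b$, $M$ has its unconditional law and $s(\mathbf u)$ is uniform. Since $P(\cdot,b)$ is nondecreasing, the Hardy–Littlewood rearrangement inequality gives

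$$\mathbb EM^2=\mathbb E(Mp)\le\int_0^1\!\!\int_0^1F_M^{-1}(a)P(a,b)\,da\,db=\int_0^1F_M^{-1}m\le(\mathbb EM^2)^{1/2}(\mathbb EH^2)^{1/2}.$$

The statement for demand follows by reflection. ∎

### D.2 Continuity

**Lemma D.1.** *Under convergence in probability, $IS(f)$ is compact and path connected, and the systems with step-function pass-through are dense in it. The objects $r_p$, $r_q$ and $H\in L^2$ depend continuously on the system.*

*Proof.* By selection, any sequence of systems has a subsequence that converges almost surely. The limit again makes the shocks independent and uniform, which gives compactness. For a fixed $f$, $\delta^2\le2\,\mathbb E|\lambda-\tilde\lambda|$. Theorem 1 then gives path connectedness and density.

Let $s_n\to s$ in probability. Then $\Phi^{-1}(s_n)\to\Phi^{-1}(s)$ in $L^2$, because these variables have a common law. So $r_p$ and $r_q$ converge. Also, for every $a$,

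$$\int_0^am_n=\mathbb E\big[p\,\mathbb 1\{s_n\le a\}\big]\to\int_0^am .$$

Since the $m_n$ are monotone, $m_n(a_n)\to m(a)$ whenever $a_n\to a$ and $m$ is continuous at $a$. Thus $H_n\to H$ in probability. The bound $H_n^2\le\mathbb E(p^2\mid s_n)$ gives uniform integrability, and hence convergence in $L^2$. ∎

### D.3 Proof of Corollary 1

Theorem 2(a) with $\chi=\Phi^{-1}$ shows that $r_p$ and $r_q$ are nondecreasing in $\lambda$. Monotonicity of $P$ and $Q$ gives $r_q\le0\le r_p$. They cannot both vanish, since $P$ and $Q$ would then not depend on $a$. So $-\omega^d$ is well defined and nondecreasing in $\lambda$.

Let $\gamma$ be nondecreasing with $\mathbb E\gamma(p)^2<\infty$. The function $n_\lambda(a)=\mathbb E(\gamma(p)\mid s_\lambda=a)$ is nondecreasing. For $\lambda\ge\tilde\lambda$, apply Theorem 2(a) first with $(g,\chi)=(\gamma(p),m_\lambda)$ and then with $(g,\chi)=(p,n_{\tilde\lambda})$:

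$$\mathbb E[H_\lambda\gamma(p)]=\int m_\lambda n_\lambda\ \ge\ \int m_\lambda n_{\tilde\lambda}\ \ge\ \int m_{\tilde\lambda}n_{\tilde\lambda}=\mathbb E[H_{\tilde\lambda}\gamma(p)].$$

The choices $\gamma(p)=p$ and $\gamma(p)=\mathbb 1\{p>c\}$ cover $V$ and $\mathbb E(H\mid p>c)$.

Every system has $0\le\lambda\le1$, which gives the bounds. By Theorem 1(b) and Lemma D.1, each object is continuous along constant $\lambda\in[0,1]$, so all intermediate values are attained. ∎

### D.4 Proof of Corollary 2

Let $F(p)$ be the marginal distribution function of the price. If $q$ is stochastically decreasing in $p$, then $(s,d)=(F(p),F(q\mid p))$, extended monotonically over the exceptional prices, is a system with $V=1$. If $q$ is stochastically increasing, then $(s,d)=(1-F(q\mid p),F(p))$ is a system with $V=0$.

Conversely, suppose $V=1$. Then $p=m(\varepsilon_s)$, and $m$ is strictly increasing because $p$ has no atoms. Given $p=m(a)$, the quantity is $Q(a,\varepsilon_d)$, which is nonincreasing in $a$. So $q$ is stochastically decreasing in $p$.

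Suppose instead that $V=0$. Then $m$ is constant, so the monotone function $P(\cdot,b)$ is a.e. constant for a.e. $b$. Hence $p$ is a strictly increasing function of $\varepsilon_d$. Given $\varepsilon_d=b$, the quantity is $Q(\varepsilon_s,b)$, which is nondecreasing in $b$. So $q$ is stochastically increasing in $p$.

Both forms of monotonicity hold if and only if $p$ and $q$ are independent. ∎

### D.5 Proof of Corollary 3

Part (a) follows from Lemma D.1.

For (b), $H$ is linear in $\mathbf u$ in a linear Gaussian SVAR, so $H(\mathbf 0)=0$. Now let $\rho\ge0$ and $\nu=\sqrt{1-\rho^2}$. Let $G$ be the distribution function of $\max\{p,q\}$, and set

$$d=G(\max\{p,q\}),\qquad s(p,q)=\frac{\Phi((p-\rho q)/\nu)}{2\,\Phi((1-\rho)q/\nu)}\quad\text{for }p\le q,$$

with $s(p,q)=1-s(q,p)$ for $p\ge q$.

The function $s$ is continuous, belongs to $\mathcal S$ and equals $1/2$ exactly on the diagonal. Given the maximum, each coordinate is equally likely to attain it. In the two cases, $s$ is uniform on $(0,1/2)$ and on $(1/2,1)$. So $(s,d)$ is a system.

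Here $P(a,b)$ is continuous and monotone in $a$, so $m$ is continuous. Since $P(1/2,b)=G^{-1}(b)$,

$$H(\mathbf 0)=m(1/2)=\mathbb E\max\{p,q\}=\sqrt{(1-\rho)/\pi}.$$

For $\rho<0$, reflect the system constructed for $-\rho$. The supply shock is then an increasing function of $\max\{p,-q\}$, so

$$H(\mathbf 0)=\mathbb E\big(p\mid\max\{p,-q\}=0\big)=\tfrac12\,\mathbb E(p\mid q=0,\ p<0)=-\sqrt{(1-\rho^2)/(2\pi)} .$$

In both cases, the system $(1-s(-\mathbf u),\,1-d(-\mathbf u))$ gives the opposite sign.

For (c), take any sequence of systems with $\rho\to-1$. Corollary 1 gives $\mathbb E(p-H)^2=1-V\le1-\rho^2\to0$. The function $m$ is the quantile function of $H$, so $m\to\Phi^{-1}$ locally uniformly on $(0,1)$.

Let $(p',q')\sim f$. At the fixed point $(p,q)$, monotonicity and uniformity of $s$ give

$$\mathbb P(p'\le p,\ q'\ge q)\ \le\ s(p,q)\ \le\ 1-\mathbb P(p'\ge p,\ q'\le q).$$

These bounds converge to $\Phi(\min\{p,-q\})$ and $\Phi(\max\{p,-q\})$. Every limit point of $H(p,q)$ thus lies between $\min\{p,-q\}$ and $\max\{p,-q\}$. The linear systems with $\lambda\equiv1$ and $\lambda\equiv0$ give $H=p$ and $H=\rho q$, which attain both ends in the limit. ∎
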